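# Wiman's Conjecture for Higher Derivatives and Differential Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\phi$ be a real polynomial, let $2\nu$ be the largest degree of a factor of $\phi$ that is nonnegative on the real axis, and let $D$ denote differentiation. Let $f$ be a real entire function with finitely many nonreal zeros. It is shown that $\phi(D)f$ has at least $2p\nu$ nonreal zeros if $f$ belongs to the class $U_{2p}^*$ of Wiman's conjecture, and infinitely many if $f$ has infinite order and $\nu\ge1$. In particular, the $n$-th derivative of a function in $U_{2p}^*$ has at least $2p\lfloor n/2\rfloor$ nonreal zeros, and this bound is attained for all $p$ and $n$. As a consequence, a nonconstant polynomial $\phi$ with only real zeros has the Pólya-Wiman property with respect to $f$ exactly when $f$ is a real polynomial times a Laguerre-Pólya function.

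## 1. Introduction

An entire function is called *real* when its Taylor coefficients at the origin are real. For such a function $f$, the symbol $Z_C(f)$ stands for the number of its nonreal zeros, counted with multiplicity, with $Z_C(0)=0$. Suppose that $f\not\equiv0$ and $Z_C(f)<\infty$. If $f$ has finite order, let $p(f)$ be the least integer $p\ge0$ for which
$$f(x)=e^{-\gamma x^{2p+2}}g(x)$$
with $\gamma\ge0$ and $g$ a real entire function of genus at most $2p+1$. In the usual notation, $p(f)=p$ means $f\in U_{2p}^*$. If $f$ has infinite order, put $p(f)=\infty$.

The functions with $p(f)=0$ form the class $\mathcal{LP}^*$, and those among them with only real zeros form the *Laguerre-Pólya class* $\mathcal{LP}$. The latter consists of the nonzero locally uniform limits of real polynomials with only real zeros [18, Chapter 8]. By the *Pólya-Wiman theorem*, all sufficiently high derivatives of a function in $\mathcal{LP}^*$ have only real zeros [5, 11, 13]. Outside $\mathcal{LP}^*$ the opposite happens, as the next two theorems show. Their history is told in [8].

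**Theorem A.** *Suppose that $1\le p(f)<\infty$. Then $Z_C(f^{(n)})\ge2p(f)$ for all $n\ge2$, and $\liminf_{n\to\infty}Z_C(f^{(n)})/n>0$.*

*Remark.* For $n=2$ and $Z_C(f)=0$, the first assertion is Wiman's conjecture of 1911, proved by T. Sheil-Small [22]. S. Edwards and S. Hellerstein [7] obtained the general case. The second assertion is due to W. Bergweiler and A. Eremenko [1], and it completed the proof of a conjecture of Pólya [20]. They asked how the constants in their estimate depend on $p$.

**Theorem B** ([2, 15]). *Suppose that $p(f)=\infty$. Then $Z_C(f^{(n)})=\infty$ for all $n\ge2$.*

Now let $\phi$ be a real polynomial. Following M.-H. Kim and Y.-O. Kim [12], we say that $\phi$ has the *Pólya-Wiman property* with respect to $f$ if $Z_C(\phi(D)^mf)\to0$ as $m\to\infty$. This property was studied in [4, 12], also for formal power series $\phi$, mainly with $f$ in $\mathcal{LP}^*$. For the other functions $f$, J. Langley [16] asked whether $\phi(D)f$ must have nonreal zeros, and how many. He answered the question for operators of order two.

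**Theorem C** ([16]). *Suppose that $\omega>0$ and $1\le p(f)\le\infty$. Then $Z_C(f''+\omega f)\ge2p(f)$.*

In this paper we treat operators of every order. Let $\nu(\phi)$ be the largest $k$ such that $\phi$ has a real factor of degree $2k$ that is nonnegative on the real axis. Thus
$$\nu(\phi)=\tfrac12Z_C(\phi)+\sum_b\lfloor m_b/2\rfloor,$$
where $b$ runs over the real zeros of $\phi$ and $m_b$ is the multiplicity. In particular, $\nu(\phi)=0$ exactly when all the zeros of $\phi$ are real and simple.

**Theorem 1.1.** *Suppose that $\phi$ is a nonconstant real polynomial, and that $f\not\equiv0$ is a real entire function of finite order with $Z_C(f)<\infty$. Then*
$$Z_C(\phi(D)f)\ge2p(f)\,\nu(\phi).$$
*In particular, $Z_C(f^{(n)})\ge2p(f)\lfloor n/2\rfloor$ for every $n$.*

**Theorem 1.2.** *Suppose that $\phi$ is a nonconstant real polynomial with $\nu(\phi)\ge1$, and that $f$ is a real entire function of infinite order with $Z_C(f)<\infty$. Then $Z_C(\phi(D)f)=\infty$.*

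Theorem 1.1 contains both assertions of Theorem A and the finite order case of Theorem C, and its proof uses neither theorem. The next result shows that the bound for $f^{(n)}$ is exact for all $p$ and $n$, and that the hypothesis on $\phi$ in Theorem 1.2 is necessary.

**Theorem 1.3.** *Let $\phi$ be a nonconstant real polynomial and $p$ a positive integer. Suppose that $\phi$ has only real zeros, or that $\phi$ has at most one real zero of odd multiplicity, or that $p=1$. Then there is a zero-free real entire function $f$ with $p(f)=p$ and $Z_C(\phi(D)f)=2p\,\nu(\phi)$. If $\nu(\phi)=0$, there is also a zero-free real entire function $f$ of infinite order with $Z_C(\phi(D)f)=0$.*

*Remark.* For the remaining pairs $(\phi,p)$ we do not decide whether the bound is attained. Examples with $\nu(\phi)=0$ and $\deg\phi=2$ are given in [16].

Theorem 1.1 is proved in Section 2. The main tool is a nonholomorphic extension of $\phi(D)f$ from the real axis to the upper half-plane, obtained by interpolation at conjugate points. All its zeros have positive index, so comparing it with the holomorphic extension gives a lower bound for the number of nonreal zeros. In Section 3 we combine this tool with normal families to prove Theorem 1.2, using Theorem B only when $\phi$ has a single distinct zero. Theorem 1.3 is proved in Section 4. Section 5 contains consequences for the Pólya-Wiman property and for polynomials.

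## 2. Proof of Theorem 1.1

Let $H$ be the open upper half-plane. For $z\in H$ we write $z=x+iy$ and $\delta=\delta(z)=\min\{1,y\}$. Convergence of functions is locally uniform. The letters $c$ and $C$ in estimates denote positive constants that may change from line to line. If $S$ is a monic polynomial of degree $s$, put $S_\rho(t)=\rho^sS(t/\rho)$ for $\rho>0$, and $S_0(t)=t^s$.

A simple arc $\Gamma$ is *admissible* if it runs from a real point $b$ to a real point $a<b$ and otherwise lies in $H$. We denote by $N_\Gamma$ the number of zeros in the domain bounded by $\Gamma$ and $[a,b]$, and by $\Delta_\Gamma\arg$ the change of argument along $\Gamma$. An isolated zero of a continuous function is counted with its *index*, the winding number of the function along a small circle about the zero.

The following theorem is proved at the end of the section.

**Theorem 2.1.** *Suppose that $q$ is a monic real polynomial of degree $2k\ge2$, nonnegative on the real axis, and that $g\not\equiv0$ and $h$ are real entire functions with $q(D)h=g$.*

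1. *For each $z\in H$ there is exactly one solution $u_z$ of $q(D)u=0$ whose derivatives of orders $0,\dots,k-1$ agree with those of $h$ at $z$ and at $\bar z$. It is real, and with $C$ depending only on $q$,*
$$|u_z^{(k)}(z)|\le C\sum_{l<k}\delta^{l-k}|h^{(l)}(z)|.\tag{2.1}$$

2. *The function*
$$W(z)=W[q,g](z)=\frac{(2k)!}{k!\,(2iy)^k}\,(h-u_z)^{(k)}(z)\tag{2.2}$$
*is independent of the choice of $h$ and linear in $g$. It extends continuously to $\bar H$, with $W=g$ on $\mathbb R$. For $a\in\mathbb R$ and $\rho>0$,*
$$W[q,g](a+\rho w)=W[q_\rho,g(a+\rho\,\cdot)](w).\tag{2.3}$$
*If $q_j\to q$ and $g_j\to g$, then $W[q_j,g_j]\to W[q,g]$ uniformly on compact subsets of $\bar H$.*

3. *The zeros of $W$ in $H$ are isolated. The index at such a zero $z$ is $m-k\ge1$, where $m$ is the order of the zero of $h-u_z$ at $z$.*

4. *If $\Gamma$ is admissible and $gW\ne0$ on $\Gamma$, then*
$$\Delta_\Gamma\arg(g/W)=2\pi\bigl(N_\Gamma(g)-N_\Gamma(W)\bigr)\le\pi Z_C(g).\tag{2.4}$$

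5. *If $q(t)=t^{2k}$ and $g\in\mathcal{LP}$, then $W$ has no zeros in $H$.*

*Remark.* For $q(t)=t^{2k}$, $W$ is a constant multiple of the divided difference of $h$ with $k+1$ nodes at $z$ and $k$ nodes at $\bar z$. This is the complex gradient of an axially symmetric potential in the sense of Weinstein [24]. We shall not need this fact.

We also need two lemmas. The first is a simple case of the Levinson-Sjöberg theorem; see [6].

**Lemma 2.2.** *Let $K$ be a compact subset of an open set $\Omega$, and let $m>0$. There is a constant $C$ such that every subharmonic function $v$ in $\Omega$ with $v(w)\le|\operatorname{Im}w|^{-m}$ satisfies $v\le C$ on $K$.*

*Proof.* Take a closed disk in $\Omega$ with center $a$ and radius $\rho$. Let $B$ be the maximum of $(\rho-|w-a|)^mv^+(w)$ on it, and suppose that $B>0$ is attained at $w_0$. Put $d=(\rho-|w_0-a|)/2$. On $|w-w_0|\le d$ we have $v\le Bd^{-m}$, and the strip $|\operatorname{Im}w|\le\eta d$ covers at most the fraction $2\eta$ of this disk. The mean value inequality gives $2^{-m}B\le\eta^{-m}+2\eta B$. With $\eta=2^{-m-2}$ this bounds $B$, and hence $\rho^mv(a)$, in terms of $m$. ∎

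**Corollary.** *Suppose that $F_j$ are real entire functions with $|F_j(i)|=1$, and that for every $A$ we have $|F_j'(w)/F_j(w)|\le C_A/|\operatorname{Im}w|$ for $|w|\le A$ and all large $j$. Then a subsequence converges to a real entire function.*

*Proof.* Integration gives $\log|F_j(w)|\le C_A'/|\operatorname{Im}w|$, so the $F_j$ are locally bounded. ∎

Let $\mathcal N$ be the class of holomorphic functions $\chi\not\equiv0$ in $H$ with $\operatorname{Im}\chi\le0$. They have no zeros, and $-\pi\le\arg\chi\le0$. By the Schwarz lemma,
$$\left|\frac{\chi'(z)}{\chi(z)}\right|\le\frac1y,\qquad \frac{cy}{(1+|z|)^2}\le\left|\frac{\chi(z)}{\chi(i)}\right|\le\frac{C(1+|z|)^2}{y},\tag{2.5}$$
with absolute constants. In particular, $y|\chi|$ is nondecreasing and $|\chi|/y$ is nonincreasing in $y$.

The second lemma is a variant of the Levin-Ostrovskii factorization [19]. Its last assertion is proved as in [1, Lemma 4] and [16].

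**Lemma 2.3.** *Suppose that $f\not\equiv0$ is a real entire function, $Z_C(f)<\infty$, $\operatorname{Im}\lambda\ge0$, and that $L=f'/f\not\equiv\lambda$. Then*
$$L-\lambda=\psi\chi\qquad\text{in }H,$$
*where $\chi\in\mathcal N$, and $\psi$ is a real meromorphic function in the plane with finitely many poles, finite and nonnegative on $\mathbb R$. For any such factorization, $f$ has finite order if and only if $\psi$ is rational. If $\lambda=0$ and $\psi(z)=O(|z|^{2d})$ at infinity, with an integer $d\ge0$, then $p(f)\le d$.*

*Proof.* For real $t$ outside a discrete set, let $\theta(t)\in[-\pi,0]$ be the argument of $L(t)-\lambda$. Put
$$\chi(z)=\exp\left(\frac1\pi\int_{\mathbb R}\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)\theta(t)\,dt\right).$$
Then $\arg\chi$ is the Poisson integral of $\theta$, so $\chi\in\mathcal N$.

The function $\theta$ is analytic apart from jumps. It jumps by $\pi$ at each real pole of $L$ and, if $\lambda$ is real, by $\pm\pi$ at each real zero of $L-\lambda$ of odd order. Near a jump by $\pm\pi$ at $a$, $\chi$ equals $(z-a)^{\mp1}$ times a zero-free analytic function. Elsewhere $\chi$ continues across the axis without zeros. Hence $\psi=(L-\lambda)/\chi$ is analytic and nonnegative on $\mathbb R$, and it extends by reflection.

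If $f$ has finite order, Hadamard's theorem gives $|L|\le|z|^N/y$ for some $N$ and all large $z\in H$. By (2.5) and Lemma 2.2, applied after scaling to the annuli $r/2<|z|<2r$, we get $\log|\psi(z)|\le C\log|z|$ for large $z$. So $\psi$ is rational. Conversely, if $\psi$ is rational, then $L$ has a bound of the same form. Integration gives $\log|f|\le C|z|^{N+2}/|y|$ for large $z$, and Lemma 2.2 shows that $f$ has finite order.

Finally, let $\lambda=0$ and $\psi(z)/z^{2d}\to c_0\ge0$. At a real zero $a$ of $f$ of multiplicity $m_a$, the Herglotz measure of $-\chi$ has mass $m_a/\psi(a)$. Hence $\sum m_a(1+|a|)^{-2d-2}<\infty$. So $f=e^P\Pi$, where $P$ is a real polynomial and $\Pi$ is a real Weierstrass product with factors of genus $2d+1$. We have $\Pi'(iy)/\Pi(iy)=o(y^{2d+1})$ as $y\to\infty$. Since $\chi(iy)/(iy)$ has a limit $-\sigma\le0$, it follows that $P'(iy)/(iy)^{2d+1}\to-c_0\sigma$. Thus $\deg P\le2d+2$, and the coefficient of $z^{2d+2}$ is nonpositive. ∎

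*Proof of Theorem 1.1.* We may assume that $\phi$ is monic of degree $n$, that $k=\nu(\phi)\ge1$, and that $p(f)\ge1$. Write $\phi=q\phi_1$ with $q$ as in Theorem 2.1, and put
$$h=\phi_1(D)f,\qquad g=\phi(D)f,\qquad W=W[q,g].$$
Here $g\not\equiv0$, since otherwise $f$ would be of exponential type. By Lemma 2.3, $L=f'/f=\psi\chi$, where $\psi(z)\sim c_0z^{2d}$ at infinity, $c_0>0$ and $d\ge p(f)$.

*Step 1: the quotient $g/W$ where $L$ is large.* For large $z\in H$, (2.5) gives $|L(\zeta)|\le C|L(z)|$ when $|\zeta-z|\le y/2$. Hence $|L^{(l)}|\le C|L|/y^l$. If also $\delta|L|\ge M\ge1$, then $f^{(l)}=fL^l(1+O(1/M))$ for $l\le n$. Therefore
$$g=fL^n(1+O(1/M)),\qquad h^{(l)}=fL^{n-2k+l}(1+O(1/M))\quad(l\le k).$$
By (2.1) and (2.2), we can fix $M$ so large that at all such points
$$\frac gW=\frac{k!}{(2k)!}\,(2iyL)^k(1+E),\qquad|E|\le\tfrac12.\tag{2.6}$$
In particular, $|\arg(1+E)|\le\pi/6$.

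Let $\mathcal L$ be the set of $F\in\mathcal{LP}$ with $|F'(i)/F(i)|\ge M$. Since $F'/F\in\mathcal N$, the same estimates apply to $F$, uniformly. So we may assume that (2.6) also holds at $z=i$ for every $F\in\mathcal L$, with $F$, $t^n$, $t^{2k}$ in place of $f$, $\phi$, $q$.

*Step 2: Laguerre-Pólya functions.* Let $F\in\mathcal L$ and $G=F^{(n)}$, so that $G\in\mathcal{LP}$. By Theorem 2.1 (4) and (5), the quotient $G/W[t^{2k},G]$ has a continuous argument in $H$ that tends to $0$ at every real point where $G\ne0$. Let $\Theta(F)$ be its value at $i$. It can be computed along a segment from such a real point to $i$, so it depends continuously on $F$.

Let $\theta(F)\in[-\pi/2,\pi/2]$ be the argument of $iF'(i)/F(i)$. By (2.6), there is an integer $\mu$, locally constant on $\mathcal L$, such that
$$|\Theta(F)-k\theta(F)-2\pi\mu|\le\pi/6.\tag{2.7}$$
This integer is independent of $F$. Indeed, choose a real $a$ with $F(a)\ne0$. The functions
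$$F(w)e^{-sw^2}\quad(0\le s\le M/2),\qquad F(a+s(w-a))e^{-Mw^2/2}\quad(1\ge s\ge0)$$
form a path in $\mathcal L$ from $F$ to a constant multiple of $e^{-Mw^2/2}$.

*Step 3: the arcs.* The function $L(x+i)$ is unbounded as $x\to+\infty$. Otherwise $|\chi(x+i)|\le Cx^{-2}$ for large $x$, and the positive harmonic function $\operatorname{Re}\,(i\chi(z+i))^{-1/2}$ would have boundary values at least $cx$ there. This is impossible, because its Poisson integral converges. The same holds as $x\to-\infty$.

Choose $x_j^\pm\to\pm\infty$ with $f(x_j^\pm)\ne0$ and $A_j^\pm=|L(x_j^\pm+i)|\to\infty$. By (2.5), on the vertical line through $x_j^\pm$ we have
$$|L|\ge c\max\{y,A_j^\pm/y\}\quad(y\ge1),\qquad|L|\ge cyA_j^\pm\quad(y\le1).$$
Also $y|L|\to0$ as $y\to0$ on this line. So for large $j$ there is a highest point $z_j^\pm=x_j^\pm+iy_j^\pm$ on it at which $\delta|L|=M$, and $y_j^\pm\to0$.

Let $\Gamma_j'$ run vertically from $z_j^+$ up to the height $\max|x_j^\pm|$, then horizontally, and then down to $z_j^-$. Since $|L|\ge cy$ for large $z$, formula (2.6) holds on $\Gamma_j'$.

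Put $F_j^\pm(w)=f(x_j^\pm+y_j^\pm w)/|f(z_j^\pm)|$. We have $\psi(x_j^\pm+y_j^\pm w)/|\psi(z_j^\pm)|\to1$. By (2.5) and the corollary to Lemma 2.2, we may assume that $F_j^\pm\to F^\pm$, where $F^\pm$ is real and entire. Its logarithmic derivative lies in $\mathcal N$ and has modulus $M$ at $i$. Lemma 2.3, with $\psi=1$, shows that $F^\pm\in\mathcal L$.

Choose a segment from $i$ to a real point where $(F^\pm)^{(n)}\ne0$, and attach its image under $w\mapsto x_j^\pm+y_j^\pm w$ to $\Gamma_j'$. This gives an admissible arc $\Gamma_j$.

*Step 4: the count.* Since $\phi_{y_j^\pm}(D)F_j^\pm\to(F^\pm)^{(n)}$ and $q_{y_j^\pm}\to t^{2k}$, Theorem 2.1 (2) shows that $gW\ne0$ on the two end segments for large $j$. It also shows that their contributions to $\Delta_{\Gamma_j}\arg(g/W)$ tend to $\Theta(F^+)$ and $-\Theta(F^-)$.

Along $\Gamma_j'$, the change of $\arg\psi$ tends to $2d\pi$, and that of $\arg\chi$ tends to $\theta(F^-)-\theta(F^+)$. By (2.6) and (2.7), the terms involving $\theta$ and $\mu$ cancel, and
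$$|\Delta_{\Gamma_j}\arg(g/W)-2\pi kd|\le2\pi/3+o(1).$$
By (2.4), the change of argument is a multiple of $2\pi$, so it equals $2\pi kd$ for large $j$. Hence $Z_C(g)\ge2kd\ge2kp(f)$. ∎

*Proof of Theorem 2.1.* (1) Write $q=\alpha\alpha^*$, where $\alpha$ is monic of degree $k$ and $\alpha^*$ has the conjugate coefficients. Put $A=\alpha(-i\,d/dt)$, with formal adjoint $A^*$. If $q(D)u=0$, then $v(t)=u(x+it)$ satisfies $A^*Av=0$.

Integration by parts shows that $v$ minimizes $\int_{-y}^y|Av|^2$ among smooth functions with the same derivatives of orders less than $k$ at $\pm y$. Compare $v$ with the sum of its Taylor polynomials of degree $k-1$ at $\pm y$, each cut off within distance $\delta$ of its endpoint. We get
$$\int_{-y}^y|Av|^2\le C\delta^{1-2k}B^2,\qquad B=\sum_{l<k}\delta^l\bigl(|v^{(l)}(y)|+|v^{(l)}(-y)|\bigr).$$
If $B=0$, then $Av=0$ with zero initial data, so $v=0$. There are $2k$ interpolation conditions on a space of dimension $2k$, so $u_z$ exists and is unique. Uniqueness implies that it is real.

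The function $Av$ solves the equation $A^*w=0$. By scaling and the equivalence of norms on its solution space,
$$|Av(y)|^2\le C\delta^{-1}\int_{y-\delta}^y|Av|^2\le C\delta^{-2k}B^2.$$
This gives (2.1).

(2) Independence of $h$, linearity and (2.3) follow from uniqueness. Taking for $h$ the solution with zero initial data at $0$, we see that $W[q,g](i)$ depends continuously on $(q,g)$. By (2.3),
$$W[q,g](x+iy)=W[q_y,g(x+y\,\cdot)](i),\tag{2.8}$$
and the right side is continuous in $(q,g,x,y)$ for $y\ge0$. The choices $h=(w^2+1)^k$ and $h=w(w^2+1)^k$, for which $u_i=0$, give
$$W[t^{2k},1](i)=1,\qquad W[t^{2k},w](i)=\frac i{2k+1}.$$
The first identity shows that $W=g$ on $\mathbb R$.

(3) Let $W(z_0)=0$. Replacing $h$ by $h-u_{z_0}$, we may assume that $h$ has a zero of order $m>k$ at $z_0$. By (2.1), $u_z^{(k)}(z)=O(|z-z_0|^{m-k+1})$. Hence $W(z)$ is asymptotic to a nonzero constant times $(z-z_0)^{m-k}$.

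(4) Put $W_m=W[t^{2k},w^m]$. By (2.8), this is a homogeneous polynomial of degree $m$ in $x$ and $y$. Its zeros in $H$ are isolated, so it has no zeros in $\bar H\setminus\{0\}$. Let $\Delta_m$ be its change of argument along the upper unit semicircle. We claim that $\Delta_m=m\pi$.

The function $e^{imt}W_m(e^{it})$ is a polynomial of degree at most $m$ in $e^{2it}$, which gives $\Delta_m\le m\pi$. Also $W_1=x+iy/(2k+1)$, so $\Delta_1=\pi$.

If $g$ has a real zero of multiplicity $m$ at $a$, then by (2),
$$\rho^{-m}W(a+\rho w)\to\frac{g^{(m)}(a)}{m!}W_m(w)\qquad(\rho\to0).\tag{2.9}$$
If $q=t^{2k}$ and $g$ is a monic polynomial of degree $m$, then similarly
$$\rho^{-m}W(\rho w)\to W_m(w)\qquad(\rho\to\infty).\tag{2.10}$$
Take such a polynomial with simple real zeros. Apply the argument principle to $W$ in a large half-disk, indented at these zeros. By (3), (2.9) and (2.10), we get $\Delta_m-m\Delta_1\ge0$. This proves the claim.

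For general $q$ and $g$, (2.9) now shows that $W$ has no zeros in $H$ near a real zero of $g$, and that $\arg(g/W)$ does not change along a small semicircle about that zero. Since $g/W=1$ elsewhere on $\mathbb R$, the argument principle gives (2.4).

(5) If $g$ is a polynomial, (2.4) and (2.10) give
$$N_\Gamma(W)=N_\Gamma(g)\tag{2.11}$$
for all large semicircles $\Gamma$. This proves (5) for polynomials. The general case follows by approximation, since a zero of nonzero index persists under small perturbations. ∎

## 3. Proof of Theorem 1.2

We use three known results.

- *The Zalcman-Pang lemma* [25]. If a family of holomorphic functions in the unit disk is not normal and $\alpha\in\{0,1\}$, then there are members $F_j$, points $w_j$ converging in the disk, and $\rho_j\to0+$ such that $\rho_j^\alpha F_j(w_j+\rho_j\xi)$ converges to a nonconstant entire function with bounded spherical derivative.
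- *The Clunie-Hayman theorem* [3]. An entire function with bounded spherical derivative is of exponential type.
- *Clunie's lemma* [9, Lemma 3.3]. Let $G$ be a transcendental entire function of finite order with $G^mQ_1(G)=Q_2(G)$, where $Q_1,Q_2$ are differential polynomials with constant coefficients and $\deg Q_2\le m$. Then $Q_1(G)$ is a polynomial.

The first lemma belongs to the Tumura-Clunie theory; much more general results are in [23].

**Lemma 3.1.** *Suppose that $S$ is a monic polynomial of degree $n\ge2$, $G$ is a nonconstant entire function of exponential type, $F=\exp\int G$, and that $S(D)F$ either has no zeros or vanishes identically. Then*
$$G=a+be^{\gamma\xi},\qquad S(D)F/F=(be^{\gamma\xi})^n,$$
*with $b\gamma\ne0$, and the zeros of $S$ are $a,a+\gamma,\dots,a+(n-1)\gamma$.*

*Proof.* We have $X=S(D)F/F=G^n+Q(G)$ with $\deg Q\le n-1$. If $X\equiv0$, then $F$ is zero-free and of exponential type, so $G$ is constant. Hence $X$ is zero-free and of exponential type, that is, a constant multiple of some $e^{n\gamma\xi}$. In particular, $G$ is not a polynomial.

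The identity $X'=n\gamma X$ reads $nG^{n-1}(G'-\gamma G)=n\gamma Q(G)-Q(G)'$. By Clunie's lemma, $G'-\gamma G$ is a polynomial. So $G=be^{\gamma\xi}+P$ with $b\gamma\ne0$ and $P$ a polynomial.

Now $X$ is a polynomial in $e^{\gamma\xi}$ with polynomial coefficients. Its leading term is $(be^{\gamma\xi})^n$, and its other terms must vanish. The constant term is $e^{-\int P}S(D)e^{\int P}$, so $P$ is a constant $a$. Finally, $F$ is a multiple of $\sum_l(b/\gamma)^le^{(a+l\gamma)\xi}/l!$, and $S(D)F=XF$ has no terms with $l<n$. Hence $S(a+l\gamma)=0$ for $l<n$. ∎

For the rest of the section, let $f$ and $\phi$ be as in Theorem 1.2, with $\phi$ monic of degree $n$. Put
$$g=\phi(D)f,\qquad L=f'/f,\qquad X=g/f,$$
and suppose, for a contradiction, that $Z_C(g)<\infty$. As before, $g\not\equiv0$.

If $\phi(t)=(t-a)^n$, we contradict Theorem B for $e^{-ax}f$. So we assume that the zero set $\mathcal Z$ of $\phi$ has at least two points. Let $\lambda$ be a zero with the largest imaginary part if $\phi$ has nonreal zeros, and a multiple zero otherwise. Write $L-\lambda=\psi\chi$ as in Lemma 2.3. Then $\psi$ is transcendental.

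Choose $R\ge1$ so that $fg\ne0$ in $\Omega_0=\{z\in H:|z|>R\}$, and put $\Omega=\{z\in H:|z|\ge2R\}$. We also put
$$T=\delta^{-1}+|L|,\qquad U=\log(e+\delta|L|).$$

The next lemma is a version of Schwick's normality criterion [21]. Such criteria were applied to Wiman's conjecture in [2].

**Lemma 3.2.** *For every $A>0$, the functions $rL(\zeta+rw)$, where $0<r\le A$ and the disk $|z-\zeta|<r$ lies in $\Omega_0$, form a normal family in $|w|<1$.*

*Proof.* Otherwise the Zalcman-Pang lemma with $\alpha=1$ gives $\zeta_j$ and $s_j\to0$ such that $s_jL(\zeta_j+s_j\xi)\to G$, with $G$ nonconstant and of exponential type. Then
$$\frac{f(\zeta_j+s_j\xi)}{f(\zeta_j)}\to F=\exp\int_0^\xi G,\qquad\frac{s_j^ng(\zeta_j+s_j\xi)}{f(\zeta_j)}\to F^{(n)}.$$
Hurwitz's theorem and Lemma 3.1 with $S=t^n$ give a contradiction. ∎

**Lemma 3.3.** *Let $\rho(z)$ be one of the functions $\delta(z)$ and $y$. Suppose that the functions $\delta(z)L(z+\rho(z)w/2)$, $z\in\Omega$, form a normal family in $|w|<1$. Then the following hold for $z\in\Omega$.*

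1. *$U(\zeta)\le CU(z)$ whenever $|\zeta-z|\le c\rho(z)$.*
2. *$S(D)f/f=S(L)+O\bigl(T^{\deg S}(\rho T)^{-1/2}\bigr)$ for each fixed polynomial $S$.*
3. *$\rho|L'|\le K(1+|L|^2)$ for $y\ge1$, with a constant $K$.*

*Proof.* Marty's theorem gives (3). It also gives a fixed disk about $0$ on which each member $F$ of the family satisfies either $|F|\le4$ or $|F|\ge2$ throughout. In the second case we apply Harnack's inequality to $\log|F|$. So in both cases $|F|\le4+|F(0)|^{3/2}$ on a smaller fixed disk. This proves (1).

Cauchy's estimates now give, for $l\ge1$,
$$|L^{(l)}|\le C\rho^{-l}\delta^{-1}(\delta T)^{3/2}\le CT^{l+1}(\rho T)^{-1/2}.$$
Each term of $f^{(s)}/f-L^s$ is a product of factors $L^{(l)}$ with $\sum(l+1)=s$ and at least one $l\ge1$. This proves (2). ∎

By Lemma 3.2, the hypothesis holds for $\rho=\delta$. To obtain it for $\rho=y$, we must exclude the exceptional functions of Lemma 3.1.

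**Lemma 3.4.** *If $\operatorname{Im}z_j\to\infty$, then every subsequential limit of $L(z_j+\xi)$ is a constant or $\infty$.*

*Proof.* These functions form a normal family in the plane by Lemma 3.2. Their finite limits are of exponential type by Lemma 3.3 (3).

Suppose that there is a nonconstant limit. By Hurwitz's theorem and Lemma 3.1, the zeros of $\phi$ are simple and equally spaced on a line. Since $\phi$ is real and $\nu(\phi)\ge1$, the line is vertical and $\operatorname{Im}\lambda>0$. Let $\omega$ be the spacing. Along any sequence whose imaginary parts tend to infinity, a finite limit of the translates of the pair $(L,X)$ has one of the forms
$$(b,\phi(b)),\qquad\bigl(\lambda+be^{-i\omega\xi},(be^{-i\omega\xi})^n\bigr),\qquad\bigl(\bar\lambda+be^{i\omega\xi},(be^{i\omega\xi})^n\bigr).\tag{3.1}$$
By Lemma 3.3 (2), $X/L^n\to1$ as $L\to\infty$ in $\Omega\cap\{y\ge1\}$.

Put $u=\log|X|$, which is harmonic in $\Omega_0$. The facts just listed imply the following.

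- (a) On the set $u=0$, the only possible limit points of $\nabla u$ as $y\to\infty$ are $0$ and $(0,\pm n\omega)$.
- (b) If $y\to\infty$ and $X\to0$, then $\operatorname{dist}(L,\mathcal Z)\to0$.
- (c) $\log^+|L|\le C(1+u^+)$ in $\Omega\cap\{y\ge1\}$.

By (a), there is $Y\ge2R$ such that $|\nabla u|\le C_1$ on $E=\{y\ge Y,\ u=0\}$. Suppose that $d=\operatorname{dist}(z,E)<y-Y$. Then $u$ has constant sign in the disk of radius $d$ about $z$. Harnack's inequality, used near a point of $E$ on the boundary of this disk, gives
$$|u(z)|\le2C_1d.\tag{3.2}$$
If $u$ has constant sign in a disk of radius $r$ about $z$, then $|\nabla u(z)|\le2|u(z)|/r$. Combining these facts, we obtain
$$|\nabla u|\le C(1+|u|/y)\qquad(y\ge2Y).\tag{3.3}$$

Take $z_j=x_j+iy_j$ giving the second or third form in (3.1), with $b\ne0$. After a bounded shift, $u(z_j)=0$. We may assume that $x_j\ge0$, the other case being symmetric. By (3.3), a subsequence of $u(x_j+y_jw)/y_j$ converges in $H$ to a harmonic function $u_\infty$. It satisfies $u_\infty(i)=0$ and $\nabla u_\infty(i)=(0,\pm n\omega)$. By (a), its gradient is constant on its zero curve near $i$. Hence
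$$u_\infty(w)=\pm n\omega(\operatorname{Im}w-1),$$
with the plus sign for the second form and the minus sign for the third.

Let $Q$ be the rectangle $1<\operatorname{Re}w<2$, $|\operatorname{Im}w|<1/2$, and put
$$\chi_j(w)=\frac{\chi(x_j+y_jw)}{|\chi(z_j)|},\qquad\psi_j(w)=|\chi(z_j)|\,\psi(x_j+y_jw).$$
For large $j$, $\psi_j$ is holomorphic in $Q$.

*The minus sign.* Integration of (3.3) gives $|u|\le Cy_j(y_j/y)^m$ for some $m$, in the part of $x_j+y_jQ$ where $y\ge2Y$. By (c), $\log^+|L|$ has a bound of the same form there. Repeated use of Lemma 3.3 (1) along vertical lines extends this bound to $0<y<2Y$, with a larger $m$.

By (2.5) and Lemma 2.2, the subharmonic functions $y_j^{-1}\log|\psi_j|$ are locally uniformly bounded above in $Q$. Off the real axis they converge to $\omega(1-|\operatorname{Im}w|)$, since $X/L^n\to1$ there. By the compactness theorem for subharmonic functions [10, Theorem 4.1.9], this limit has nonnegative Laplacian in $Q$. That is false.

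*The plus sign.* Fix a small $\eta>0$, and consider the points $z$ of $x_j+y_jQ$ at height $y=\eta y_j$. For large $j$ we have $u(z)<-n\omega y_j/2$. So (3.2) shows that $E$ does not meet the open disk of radius $y-Y$ about $z$. Hence $u<0$ throughout the part of $x_j+y_jQ$ where $y>Y$.

By (c), $L$ is bounded there. Arguing as in the first case, we get $\log|\psi_j(w)|\le C|\operatorname{Im}w|^{-m}$ in $Q$. So the $\psi_j$ are locally bounded in $Q$.

Next, $\partial u/\partial y\to n\omega$ uniformly on the vertical segment from $z_j$ down to the height $y_j/4$. For large fixed $A$ and large $j$, the value $L(z_j-iA)$ is close to $\lambda$, and $X$ is small on the part of the segment below $z_j-iA$. By (b) and continuity, $L$ stays close to $\lambda$ on this part. Since $X(x_j+y_jw)\to0$ in the strip $0<\operatorname{Im}w<1$, (b) now gives $L(x_j+y_jw)\to\lambda$ in this strip. Thus $\psi_j\to0$ in $Q\cap H$, and hence in $Q$.

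On the real axis, off the poles of $L$, we have $-\operatorname{Im}\chi_j=\operatorname{Im}\lambda/\psi_j$. So the nonnegative harmonic functions $-\operatorname{Im}\chi_j$ have boundary values tending to infinity uniformly on a fixed segment. This contradicts $|\chi_j(i)|=1$. ∎

**Corollary.** *The hypothesis of Lemma 3.3 holds for $\rho=y$.*

*Proof.* Sequences with $y$ bounded are covered by Lemma 3.2. If normality fails along a sequence with $y\to\infty$, the Zalcman-Pang lemma with $\alpha=0$ gives $L(\zeta_j+s_j\xi)\to G$, where $G$ is nonconstant and entire and $\operatorname{Im}\zeta_j\to\infty$. By Lemma 3.4, $s_j\to\infty$. Then $X(\zeta_j+s_j\xi)\to\phi(G)$, so $\phi(G)$ has no zeros. Thus $G$ omits two values, contrary to Picard's theorem. ∎

From now on we use Lemma 3.3 with $\rho=y$. Iterating part (1), we obtain a constant $m$ such that
$$U(\zeta)\le Ce^{m\ell}U(z)\tag{3.4}$$
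whenever $z$ and $\zeta$ are joined in $\Omega$ by a path of hyperbolic length $\ell$.

**Lemma 3.5.** *We have $L(z)\to\infty$ as $z\to\infty$ in each angle $\eta\le\arg z\le\pi-\eta$, $\eta>0$. The function $\psi$ has infinitely many zeros.*

*Proof.* By (2.5) and (3.4), for large $r$ and $r/2<|z|<2r$,
$$\log|\psi(z)|\le C\bigl(U(ir)+\log r\bigr)(r/|y|)^m.$$
Lemma 2.2 gives $\log\max_{|z|=r}|\psi|\le C(U(ir)+\log r)$. Since $U(ir)\le Cr^m$ by (3.4), $\psi$ has finite order. Since $\psi$ is transcendental, $U(ir)/\log r\to\infty$.

By (3.4) again, $\log|L(z)|/\log|z|\to\infty$ in each of the angles. Hence $\psi\to\infty$ there as well. If $\psi$ had finitely many zeros, it would be a rational function times $e^P$ with $P$ a nonconstant polynomial, and it would tend to $0$ on some nonreal ray. ∎

The proof of the next lemma is the two-constants argument of Lehto and Virtanen [17].

**Lemma 3.6.** *There is $\epsilon_0>0$ with the following property. For every $Y\ge1$ and all large $r$, each of the two rectangles $r\le|x|\le2r$, $Y\le y\le r$ contains a simple polygonal arc from its top side to its bottom side on which $\operatorname{dist}(L,\mathcal Z)>\epsilon_0$.*

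*Proof.* Put $B=\max_{\mathcal Z}|b|$. Choose $\epsilon_0$ so small that the disks of radius $2\epsilon_0$ about the points of $\mathcal Z$ are disjoint, and
$$\frac2\pi\log\frac1{2\epsilon_0}>K\bigl(1+(1+B)^2\bigr).$$

Suppose that there is no such arc in the right rectangle, say. Then the set where $\operatorname{dist}(L,\mathcal Z)\le\epsilon_0$ has a component meeting both vertical sides. So these sides are joined in the rectangle by a simple polygonal arc $\gamma$ on which $|L-b|<2\epsilon_0$, for one $b\in\mathcal Z$. By Lemma 3.5, $\gamma$ lies below the height $r/8$.

Let $V$ be the part of the strip $r<x<2r$ above $\gamma$, and put
$$s(z)=\arg\frac{z-r}{2r-z}\in(0,\pi).$$
This function is harmonic in $H$, satisfies $y|\nabla s|=\sin s$, and exceeds $\pi/2$ on the vertical sides of $V$. At the point $3r/2+ir/4$ of $V$ we have $s<\pi/2$ and $|L-b|>1$. So the minimum $s_0$ of $s$ on $\{z\in\bar V:|L-b|\ge1\}$ is less than $\pi/2$. It is attained at a point $z_0\in V$ with $|L(z_0)-b|=1$.

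By the maximum principle,
$$\log|L-b|\le(1-s/s_0)\log(2\epsilon_0)\qquad\text{in }V\cap\{s<s_0\},$$
and equality holds at $z_0$. Hence
$$(\operatorname{Im}z_0)\,|L'(z_0)|\ge\frac{\sin s_0}{s_0}\log\frac1{2\epsilon_0}\ge\frac2\pi\log\frac1{2\epsilon_0}.$$
This contradicts Lemma 3.3 (3). ∎

*Proof of Theorem 1.2.* Put $q(t)=(t-\lambda)(t-\bar\lambda)$, $\phi=q\phi_1$, $h=\phi_1(D)f$ and $W=W[q,g]$. Every real solution of $q(D)u=0$ satisfies
$$|u'(z)-\bar\lambda u(z)|\le|u(z)|/y.$$
Indeed, if $\beta=\operatorname{Im}\lambda>0$, then $u=ae^{\lambda z}+\bar ae^{\bar\lambda z}$, and $|u'/u-\bar\lambda|\le2\beta/(e^{2\beta y}-1)\le1/y$. If $\beta=0$, then $u$ is $e^{\lambda z}$ times a real linear function, and the inequality is immediate.

Thus $|iyW-(h'-\bar\lambda h)|\le|h|/y$. By Lemma 3.3 (2),
$$\frac{iyW}f=\frac{\phi(L)}{L-\lambda}+O\bigl(T^{n-1}(yT)^{-1/2}\bigr),\qquad\frac gf=\phi(L)+O\bigl(T^n(yT)^{-1/2}\bigr).$$

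Choose $\epsilon\in(0,1/4]$ so that $y\ge1$ and $\operatorname{dist}(L,\mathcal Z)>\epsilon_0$ imply $\operatorname{dist}(L,\mathcal Z)\ge\epsilon T$. Call a point of $\Omega$ *good* if $\operatorname{dist}(L,\mathcal Z)\ge\epsilon T$ and $yT\ge M$. We fix $M\ge1$ so large that at all good points
$$|g/f|\ge\tfrac12(\epsilon T)^n,\qquad g/W=iy(L-\lambda)(1+E),\quad|E|\le\tfrac12.\tag{3.5}$$
Put $M'=2(1+\max_{\mathcal Z}|b|)M$. A point of $\Omega$ is good if $y\ge M$ and $\operatorname{dist}(L,\mathcal Z)>\epsilon_0$. It is also good if $y\le M$ and $y|L|\ge M'$.

Let $r_j\to\infty$. Take the two arcs given by Lemma 3.6 with $Y=M$ and $r=r_j$. We may assume that they meet the top and bottom sides only at their ends, and that their lower ends do not lie above zeros of $f$. Join their upper ends by a horizontal segment. If $y|L|>M'$ at a lower end, continue vertically downward to the first point where $y|L|=M'$.

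By Lemma 3.5, this gives for large $j$ a simple arc $\Gamma_j'$ of good points. Each of its endpoints satisfies $y\le M$ and $y|L|\le M'$.

We now join the endpoints to the real axis. Let $z_j=x_j+iy_j$ be the right endpoint; the left one is treated in the same way. Put
$$F_j(w)=\frac{f(x_j+y_jw)}{|f(z_j)|},\qquad\psi_j(w)=y_j|\chi(z_j)|\,\psi(x_j+y_jw).$$
Since $U(z_j)$ is bounded, (3.4) gives $\log^+|F_j'/F_j|\le C_A|\operatorname{Im}w|^{-m}$ for $|w|\le A$ and large $j$. By (2.5) and Lemma 2.2, the $\psi_j$ are locally bounded in the plane. Using (2.5) again, we get $|F_j'/F_j|\le C_A/|\operatorname{Im}w|$.

By the corollary to Lemma 2.2, we may assume that
$$F_j\to F,\qquad\psi_j\to\psi_\infty,\qquad y_j\to y_\infty\in[0,M].$$
Put $G=\phi_{y_\infty}(D)F$ and $W_\infty=W[q_{y_\infty},G]$. These are the limits of $g(x_j+y_jw)$ and $W(x_j+y_jw)$, each multiplied by $y_j^n/|f(z_j)|$. Since $z_j$ is good and $y_j|L(z_j)-\lambda|$ is bounded, (3.5) shows that $G$, $W_\infty$ and $\psi_\infty$ do not vanish at $i$.

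Their zeros in $H$ are isolated. So there is a simple arc from $i$ to a real point on which none of them vanishes, and whose other points lie in $0<\operatorname{Im}w<1$. Attach its image under $w\mapsto x_j+y_jw$ to $\Gamma_j'$. Along this image, the changes of $\arg(g/W)$ and $\arg\psi$ stay bounded as $j\to\infty$.

We have obtained admissible arcs $\Gamma_j$ with $gW\psi\ne0$ on $\Gamma_j$. By (3.5) and the boundedness of $\arg\chi$,
$$\Delta_{\Gamma_j}\arg(g/W)=\Delta_{\Gamma_j}\arg\psi+O(1).$$
The arc $\Gamma_j$ and its reflection bound a domain containing the disk $|z|<r_j/2$. Since $\psi$ is real, $\pi^{-1}\Delta_{\Gamma_j}\arg\psi$ is the number of its zeros in this domain minus the number of its poles. This tends to infinity by Lemma 3.5. By (2.4), $Z_C(g)=\infty$, which is the desired contradiction. ∎

## 4. Proof of Theorem 1.3

Let $\phi$ be monic of degree $n$. For real $\kappa\ne0$ put
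$$K_{m,\kappa}(s)=e^{-\kappa s^2/2}\,(d/ds)^m\,e^{\kappa s^2/2}.$$
This is a rescaled Hermite polynomial, with $m$ simple zeros. They are all real if $\kappa<0$, and exactly $2\lfloor m/2\rfloor$ of them are nonreal if $\kappa>0$.

Let $P$ be a real polynomial of degree $2p+2$ such that $P'$ is a large negative multiple of the Chebyshev polynomial of degree $2p+1$. For each real $b$ in a prescribed bounded set, $P'=b$ has $2p+1$ simple real solutions, and $P''>0$ at exactly $p$ of them.

Suppose first that $\phi$ has only real zeros, and put $f(x)=\exp(P(\epsilon x)/\epsilon)$. Then $p(f)=p$, and $\phi(D)f/f$ is a polynomial of degree $n(2p+1)$. Let $b$ be a zero of $\phi$ of multiplicity $m$, and let $P'(t_0)=b$. With $x=t_0/\epsilon+s/\sqrt\epsilon$, the function $e^{-bx}f(x)$ is a constant times $\exp(P''(t_0)s^2/2+O(\sqrt\epsilon))$. Hence
$$\epsilon^{-m/2}\,\frac{\phi(D)f}f\to\frac{\phi^{(m)}(b)}{m!}\,K_{m,P''(t_0)}(s)\qquad(\epsilon\to0).$$
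For small $\epsilon$, these limits account for all the zeros. Since the functions are real, simple real zeros of a limit come from real zeros. Therefore $Z_C(\phi(D)f)=2p\sum_b\lfloor m_b/2\rfloor=2p\,\nu(\phi)$.

If $p=1$ and $\phi$ is arbitrary, take $f(x)=\exp(\epsilon x^2/2)$. As a polynomial in $t=\epsilon x$, $\phi(D)f/f$ has degree $n$ and tends to $\phi(t)$. So the nonreal zeros of $\phi$ give $Z_C(\phi)$ nonreal zeros. By the preceding computation, each real zero $b$ gives $2\lfloor m_b/2\rfloor$ more. The total is $2\nu(\phi)$.

If $\phi$ has at most one real zero of odd multiplicity, then $\nu(\phi)=\lfloor n/2\rfloor$. Take $f(x)=\exp(P(x)/\epsilon)$. If $P'(t_0)=0$ and $x=t_0+\sqrt\epsilon\,s$, then $\epsilon^{n/2}\phi(D)f/f\to K_{n,P''(t_0)}(s)$. Again all the zeros are accounted for, and $Z_C(\phi(D)f)=2p\lfloor n/2\rfloor$.

Finally, let $\nu(\phi)=0$, let $A$ exceed the moduli of the zeros of $\phi$, and put $f(x)=\exp(A\epsilon^{-1}\sin\epsilon x)$. This function has infinite order. In the variable $t=\epsilon x$, $\phi(D)f/f$ is a real trigonometric polynomial of degree $n$ which tends to $\phi(A\cos t)$. The limit has $2n$ simple real zeros in a period. So for small $\epsilon$ all the zeros of $\phi(D)f$ are real. ∎

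## 5. Some Consequences of Theorems 1.1, 1.2 and 2.1

We first return to the Pólya-Wiman property. The next theorem extends the alternative proved in [1] for $D$ to every operator $\phi(D)$ of positive finite order whose symbol has only real zeros.

**Theorem 5.1.** *Let $\phi$ be a nonconstant real polynomial and $f\not\equiv0$ a real entire function.*

1. *If $Z_C(f)<\infty$ and $f\notin\mathcal{LP}^*$, then for every $m\ge2$,*
$$Z_C(\phi(D)^mf)\ge2p(f)\lfloor m/2\rfloor\deg\phi.$$
2. *If $\phi$ has only real zeros and $Z_C(f)<\infty$, then $\phi$ has the Pólya-Wiman property with respect to $f$ if and only if $f\in\mathcal{LP}^*$.*
3. *If $\phi$ has only real zeros, then either $Z_C(\phi(D)^mf)=0$ for all large $m$, or $Z_C(\phi(D)^mf)\to\infty$.*

*Proof.* The polynomial $\phi^m$ has the nonnegative factor $\phi^{2\lfloor m/2\rfloor}$. So (1) follows from Theorems 1.1 and 1.2, and it gives the necessity in (2).

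The sufficiency is known [4, 12]. To see it, write $\phi(t)=(t-a)\phi_1(t)$. By the Pólya-Wiman theorem applied to $e^{-ax}f$, we have $(D-a)^mf\in\mathcal{LP}\cup\{0\}$ for large $m$. The operator $\phi_1(D)$ preserves this class.

For (3), either $Z_C(\phi(D)^mf)=\infty$ for all $m$, or some iterate has finitely many nonreal zeros. In the latter case, if the iterate is not identically zero, apply (1) or (2) to it. ∎

*Remark.* Theorem 1.1 gives $\liminf Z_C(f^{(n)})/n\ge p$ for $f\in U_{2p}^*$, while $f=\exp(x^{2p})$ satisfies $Z_C(f^{(n)})\le(2p-1)n$. So the best constant in the second assertion of Theorem A lies between $p$ and $2p-1$, and equals $1$ for $p=1$. This determines its order of growth in $p$. The estimate in [1] also locates the zeros away from the real axis, which we do not attempt here.

For polynomials, Theorem 2.1 gives an exact formula.

**Theorem 5.2.** *Let $k\ge1$, and let $h$ be a real polynomial of degree at least $2k$. For $z\in H$, let $m(z)$ be the largest order of vanishing of $h-u$ at $z$, as $u$ runs over the real polynomials of degree less than $2k$. Then*
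$$Z_C(h^{(2k)})=2\sum_{z\in H}\bigl(m(z)-k\bigr).$$

*Proof.* Take $q(t)=t^{2k}$. The maximum is attained by $u_z$, so $m(z)\ge k$. Now combine Theorem 2.1 (3) with (2.11). ∎

For $k=1$, this says that the pairs of nonreal inflection points of the graph of $h$ are as numerous as the real lines tangent to it at conjugate points, counted with multiplicity. That is a relation of the kind found by Klein [14] for real plane curves.

**Corollary.** *If a real polynomial $h$ has zeros of multiplicities $m_1,\dots,m_s$ at distinct points of $H$, then for every $n$,*
$$Z_C(h^{(n)})\ge2\sum_{j=1}^s\max\{m_j-\lceil n/2\rceil,0\}.$$

*Proof.* The cases $n\le1$ and $n>\deg h$ are trivial. Otherwise apply Theorem 5.2 to $h$ if $n$ is even, and to $h'$ if $n$ is odd. ∎

## References

1. W. Bergweiler and A. Eremenko, Proof of a conjecture of Pólya on the zeros of successive derivatives of real entire functions, *Acta Math.* 197 (2006), 145–166.
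2. W. Bergweiler, A. Eremenko and J. K. Langley, Real entire functions of infinite order and a conjecture of Wiman, *Geom. Funct. Anal.* 13 (2003), 975–991.
3. J. Clunie and W. K. Hayman, The spherical derivative of integral and meromorphic functions, *Comment. Math. Helv.* 40 (1966), 117–148.
4. T. Craven and G. Csordas, Differential operators of infinite order and the distribution of zeros of entire functions, *J. Math. Anal. Appl.* 186 (1994), 799–820.
5. T. Craven, G. Csordas and W. Smith, The zeros of derivatives of entire functions and the Pólya-Wiman conjecture, *Ann. of Math.* 125 (1987), 405–431.
6. Y. Domar, On the existence of a largest subharmonic minorant of a given function, *Ark. Mat.* 3 (1957), 429–440.
7. S. Edwards and S. Hellerstein, Non-real zeros of derivatives of real entire functions and the Pólya-Wiman conjectures, *Complex Var. Theory Appl.* 47 (2002), 25–57.
8. A. Eremenko and M. Sodin, Iossif Ostrovskii's work on entire functions, arXiv:2401.17563.
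9. W. K. Hayman, *Meromorphic Functions*, Clarendon Press, Oxford, 1964.
10. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, Berlin, 1983.
11. H. Ki and Y.-O. Kim, On the number of nonreal zeros of real entire functions and the Fourier-Pólya conjecture, *Duke Math. J.* 104 (2000), 45–73.
12. M.-H. Kim and Y.-O. Kim, On the Pólya-Wiman properties of differential operators, arXiv:1506.00350.
13. Y.-O. Kim, A proof of the Pólya-Wiman conjecture, *Proc. Amer. Math. Soc.* 109 (1990), 1045–1052.
14. F. Klein, Eine neue Relation zwischen den Singularitäten einer algebraischen Curve, *Math. Ann.* 10 (1876), 199–209.
15. J. K. Langley, Non-real zeros of higher derivatives of real entire functions of infinite order, *J. Anal. Math.* 97 (2005), 357–396.
16. J. K. Langley, Non-real zeros of linear differential polynomials, *J. Anal. Math.* 107 (2009), 107–140; arXiv:0707.3339.
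17. O. Lehto and K. I. Virtanen, Boundary behaviour and normal meromorphic functions, *Acta Math.* 97 (1957), 47–65.
18. B. Ya. Levin, *Distribution of Zeros of Entire Functions*, Amer. Math. Soc., Providence, 1980.
19. B. Ya. Levin and I. V. Ostrovskii, The dependence of the growth of an entire function on the distribution of zeros of its derivatives, *Sibirsk. Mat. Zh.* 1 (1960), 427–455.
20. G. Pólya, On the zeros of the derivatives of a function and its analytic character, *Bull. Amer. Math. Soc.* 49 (1943), 178–191.
21. W. Schwick, Normality criteria for families of meromorphic functions, *J. Anal. Math.* 52 (1989), 241–289.
22. T. Sheil-Small, On the zeros of the derivatives of real entire functions and Wiman's conjecture, *Ann. of Math.* 129 (1989), 179–193.
23. N. Steinmetz, On the zeros of $(f^{(p)}+a_{p-1}f^{(p-1)}+\dots+a_0f)f$, *Analysis* 7 (1987), 375–389.
24. A. Weinstein, Generalized axially symmetric potential theory, *Bull. Amer. Math. Soc.* 59 (1953), 20–38.
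25. L. Zalcman, Normal families: new perspectives, *Bull. Amer. Math. Soc.* 35 (1998), 215–230.
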